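\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ovl}{\overline}
\newcommand{\Aq}{A_{\mathfrak{q}}(\lambda)}
\newcommand{\Aqq}{A_{\mathfrak{q}'}(\lambda')}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}

\title[Decomposition of Zuckerman's derived functor modules]
{On the decomposition of Zuckerman's derived functor modules
$A_{\mathfrak{q}}(\lambda)$ in the weakly fair range}
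\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible constituents of the modules $\Aq$ with real
infinitesimal character throughout the weakly fair range, for all connected
linear reductive groups.
The multiplicity of the module with a given Langlands parameter is the extreme
coefficient of an alternating sum of weight polynomials, attached to the
intersections of a closed $K$-orbit with Bruhat cells.
For algebraic characters $\lambda$ we deduce a formula for intertwining numbers
in the Hecke algebra of the Weyl group, which decides vanishing, irreducibility
and isomorphism.
We also prove that $\Aq$ is irreducible once $\lambda+\rho(\mf u)$ is at least
$d+1$ on the simple coroots of $\mf u$, where $d$ is the generic fiber dimension
of a moment map.
The proofs use mixed Hodge modules on flag varieties.
\end{abstract}

\maketitle

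\section{Introduction}

This article is concerned with the irreducible decomposition of Zuckerman's
derived functor modules $\Aq$ outside the good range.

Let $G_0$ be a connected linear real reductive group with Cartan involution
$\theta$.
We write $G\supset K$ for the complexifications of $G_0\supset G_0^\theta$, and
$\mf g=\mf k+\mf p$ for the complexified Cartan decomposition.
A $\theta$-stable parabolic subalgebra $\mf q=\mf l+\mf u$ and a character
$\lambda$ of its Levi part give a $(\mf g,K)$-module $\Aq$ of finite length.
Two ranges of the parameter govern its behavior.

\begin{fact}[\cite{Vo84}, \cite{KV}]
\label{ranges}
If $\lambda+\rho$ is dominant (the weakly good range), then $\Aq$ is
irreducible or zero.
If $\lambda$ is unitary and $\lambda+\rho(\mf u)$ is dominant (the weakly fair
range), then $\Aq$ is a finite direct sum of irreducible unitarizable modules.
\end{fact}

The second range is the one met in applications.
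It is needed to quantize all elliptic coadjoint orbits, to describe the discrete
series of symmetric spaces, and to build Arthur packets from unipotent
ones~\cite{AIMV}.
Parameters outside the good range also arise in branching problems.
Oshima~\cite{Os1} proved that each constituent of a discretely decomposable
restriction of $\Aq$ to a symmetric subgroup embeds in some $\Aqq$, and he later
obtained branching formulas in terms of such modules~\cite{Os3}.
In each case one wants to know the irreducible summands of $\Aq$, and
Fact~\ref{ranges} does not say what they are or how many there are.

A weakly fair $\Aq$ is irreducible or zero over the ring of global twisted
differential operators on the partial flag variety $X$ attached to $\mf q$.
If the moment map of $T^*X$ is birational with normal image, then $U(\mf g)$ maps
onto that ring, and irreducibility follows.
This covers type $A$, and Vogan~\cite{Vo88} went on to treat the modules
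attached to symmetric spaces.
For $U(p,q)$, Trapa~\cite{Tr} identified all weakly fair $\Aq$ by a tableau
algorithm; see also~\cite{Du}.
Knapp proposed a rule for the Langlands parameter of the constituent containing
the bottom $K$-type when the Levi subgroup is compact, and Friedman~\cite{Fr}
essentially proved it for several classical groups.
Any single example can be computed from the Kazhdan--Lusztig--Vogan
polynomials~\cite{LV}.
We know of no earlier formula that applies to all groups and does not involve
these polynomials.

Our main result, Theorem~\ref{main}, is such a formula.
Assume that $\lambda+\rho$ is real.
Let $\mu_+$ be its dominant conjugate under the Weyl group $W$, and let $w$ be
the shortest element with $w(\lambda+\rho)=\mu_+$.
An irreducible module $V(\gamma)$ with this infinitesimal character is labeled by
a pair $\gamma=(O,\tau)$, consisting of a $K$-orbit on the complete flag variety
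and a twisted local system on it.
Take $x\in O$, and let $Y\subset X$ be the closed $K$-orbit attached to $\mf q$.
Write $E_y(\gamma;v)$ for the weight polynomial, with coefficients determined by
$\tau$, of the intersection of $Y$ with the Bruhat cell in position $y$ relative
to $x$.
Then for weakly fair $\lambda$,
\begin{equation}
\label{intromain}
\sum_{\substack{y\in W\\ y(\lambda+\rho)=\mu_+}}
(-v^2)^{\ell(w)-\ell(y)}E_y(\gamma;v)
=[\Aq:V(\gamma)]\,(-v)^{N}+(\text{lower terms}),
\end{equation}
where $N=\ell(w)+\codim O-\dim(\mf u\cap\mf p)$.
Like the formulas of Kostant and Blattner, \eqref{intromain} has signs; we do
not obtain a subtraction-free rule.
Theorem~\ref{general} gives a version for modules induced from any irreducible
weakly unipotent module with real infinitesimal character.

When $\lambda$ and $\lambda'$ are algebraic characters, we deduce in
Theorem~\ref{mackey} that $\dim\Hom_{\mf g,K}(\Aq,\Aqq)$ is one coefficient of an
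explicit Laurent polynomial.
This polynomial involves only the Hecke algebra of $W$ and the Weyl group of $K$.
It decides whether $\Aq$ vanishes, whether it is irreducible, and whether two
such modules are isomorphic.

Our last result is an irreducibility theorem that requires no computation.
Put $d=\dim\mf u-\dim\Ad(K)(\mf u\cap\mf p)$.
By Theorem~\ref{irred}, $\Aq$ is nonzero and irreducible if
\begin{equation}
\label{introirr}
\langle\lambda+\rho(\mf u),\alpha^\vee\rangle\geq d+1
\quad\text{for all simple roots $\alpha$ occurring in $\mf u$}.
\end{equation}
The weakly good range has $-\langle\rho(\mf l),\alpha^\vee\rangle$ in place of
$d+1$, a number which can be arbitrarily large when $d=0$.
No birationality or normality is assumed, and for $d=0$ the bound $1$ cannot be
lowered to $1/2$.

The proof of \eqref{intromain} rests on a purity theorem.
The generalized Verma module underlying $\Aq$ is irreducible.
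After transport to the dominant chamber it therefore agrees with an intersection
complex, up to terms without global sections, and averaging over $K$ preserves
purity.
Reading multiplicities from the extreme weights of stalks is the method of
Kazhdan--Lusztig and Lusztig--Vogan~\cite{LV}.
The antisymmetrizer that we use is familiar from~\cite{De}, and counting
constituents by a norm is an idea found in~\cite{Kz}.
The closest recent work is that of Davis and Mason-Brown~\cite{DM}, who studied
how intertwining functors affect the Hodge filtration.
Their vanishing theorem is an input to the proof of \eqref{introirr}.

Section~\ref{sec:coh} sets up cohomological induction and its geometric
realization.
Section~\ref{sec:wt} collects the facts on weights and intertwining functors.
We prove purity in Section~\ref{sec:pure}, the multiplicity formula in
Section~\ref{sec:mult}, and the formula for intertwining numbers in
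Section~\ref{sec:hom}.
Section~\ref{sec:irr} contains the irreducibility theorem.

\section{Cohomological Induction}
\label{sec:coh}

Our conventions for cohomological induction are those of \cite{KV} and
\cite{Os1}.
Let $\ovl{\mf q}=\mf l+\ovl{\mf u}$ be the opposite of $\mf q$, and let
$L\subset\ovl Q$ be the corresponding subgroups of $G$.
The groups $K$, $L\cap K$ and $\ovl Q\cap K$ are connected.
Put
\[
X=G/\ovl Q,\qquad o=e\ovl Q,\qquad Y=K\cdot o,\qquad
s=\dim Y=\dim(\mf u\cap\mf k).
\]
The orbit $Y$ is closed, of codimension $\dim(\mf u\cap\mf p)$.

Choose a Cartan subalgebra $\mf h\subset\mf l$ and a positive system
$\Delta^+=\Delta^+(\mf l)\cup\Delta(\mf u)$, so that
$\rho=\rho(\mf l)+\rho(\mf u)$.
Let $W_L\subset W$ be the Weyl groups and $\ell$ the length function.
A weight is \emph{real} if it lies in the real span of the algebraic characters.
We fix an invariant form that is positive definite on real weights.

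Let $Z$ be an irreducible $(\mf l,L\cap K)$-module with real infinitesimal
character $\zeta$, taken dominant for $\Delta^+(\mf l)$.
Put $\mu=\zeta+\rho(\mf u)$, and let $\nu$ be the component of $\mu$ along the
center of $\mf l$.
With $\Pi_j$ the derived Bernstein functors, define
\[
M(Z)=U(\mf g)\otimes_{U(\ovl{\mf q})}(Z\otimes\bb C_{2\rho(\mf u)}),\qquad
\mc L_j(Z)=\Pi_j(M(Z)).
\]
For $Z=\bb C_\lambda$ we have $\mc L_s(Z)=\Aq$, $\mu=\lambda+\rho$ and
$\nu=\lambda+\rho(\mf u)$.
From now on $\lambda$ is always real.
This includes the unitary characters attached to elliptic orbits.
As in \cite{Os1}, we call $\lambda$ \emph{linear} if it is an algebraic
character of $L$.

\begin{de}
The module $Z$ is \emph{weakly fair} if $\nu$ is dominant.
It is \emph{weakly unipotent} if, for every finite-dimensional $L$-module $F$,
no infinitesimal character of $[\mf l,\mf l]$ in $Z\otimes F$ is shorter than
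that of $Z$.
\end{de}

One-dimensional modules are weakly unipotent.
These two conditions enter through the following observation of
Vogan~\cite[\S8]{Vo84}.

\begin{lem}
\label{verma}
If $Z$ is weakly unipotent and weakly fair, then $M(Z)$ is irreducible.
\end{lem}

\begin{proof}
As an $\mf l$-module, $M(Z)$ is $S(\mf u)\otimes Z\otimes\bb C_{2\rho(\mf u)}$.
A nonzero submodule contains an irreducible $\mf l$-submodule killed by
$\ovl{\mf u}$.
The latter lies in $S(\mf u)_\sigma\otimes Z\otimes\bb C_{2\rho(\mf u)}$ for some
weight $\sigma$ of the center of $\mf l$.
It exhibits a $W$-conjugate of $\mu$ whose central component is $\nu+\sigma$,
and whose semisimple component is at least as long as that of $\mu$.
Since $(\nu,\sigma)\geq0$, comparing lengths gives $\sigma=0$.
So the submodule contains $Z\otimes\bb C_{2\rho(\mf u)}$, which generates $M(Z)$.
\end{proof}

Let $\mc B$ be the complete flag variety and $\pi:\mc B\to X$ the projection.
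The base point $x_0\in\mc B$ is the Borel subalgebra spanned by $\mf h$ and the
negative root spaces.
We index the sheaves $\mc D_\mu$ of twisted differential operators so that the
line bundle $\mc O(\chi)$ is a $\mc D_{\chi+\rho}$-module.

The fiber $\mc B_L=\pi^{-1}(o)$ is the flag variety of $L$.
It carries a unique irreducible $(L\cap K)$-equivariant $\mc D_\zeta$-module
$\mc Z$ with global sections $Z$.
Let $\mc N$ be the direct image of $\mc Z$ on $\mc B$; it is a
$(\ovl Q\cap K)$-equivariant $\mc D_\mu$-module.

Any $(\ovl Q\cap K)$-equivariant twisted $\mc D$-module $\mc F$ on $\mc B$ extends
to a $K$-equivariant one on $K\times_{\ovl Q\cap K}\mc B\simeq Y\times\mc B$.
We denote by $\Av\mc F$ the derived direct image of this extension under the
projection to $\mc B$.
Then $\mc M=\Av\mc N$ is an irreducible module supported in $\pi^{-1}(Y)$.

\begin{fact}[\cite{HMSW}, \cite{MP}; see also \cite{Os1}, \cite{Os2},
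\cite{DV2}]
\label{loc}
We have $R\Gamma(\mc B,\mc N)\simeq M(Z)$ and
$H^i(\mc B,\mc M)\simeq\mc L_{s-i}(Z)$ for all $i$.
\end{fact}

For $Z=\bb C_\lambda$, the module $\mc M$ is the direct image of a rank one
twisted local system on $\pi^{-1}(Y)$.
This local system is pulled back from $Y$, and we denote it by $\mc C_\lambda$ on
both spaces.

\section{Weights and Intertwining Functors}
\label{sec:wt}

We use Saito's mixed Hodge modules \cite{Sa}, in the complex and twisted form
described in \cite{DV1}.
The symbols $f^*$, $f_*$, $f_!$ are normalized as for constructible sheaves, and
$\mc H^i$ denotes perverse cohomology.
The functor $\Gamma$ is always applied to the underlying $\mc O$-module.

We need the following standard properties.
Pure modules are semisimple.
Projective direct images preserve purity and satisfy the hard Lefschetz theorem.
If $j$ is an affine immersion and $\mc F$ is pure of weight $n$, then $j_!\mc F$
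is a module of weights at most $n$, and $\gr^W_nj_!\mc F=j_{!*}\mc F$.

Fix a real twist.
The irreducible $K$-equivariant twisted $\mc D$-modules on $\mc B$ are the
$\mc I_\gamma=j_{!*}\tau$.
Here $\gamma=(O,\tau)$, the map $j:O\to\mc B$ is the (affine) inclusion of a
$K$-orbit, and $\tau$ is an equivariant twisted local system of rank one.
Each $\mc I_\gamma$ underlies a pure Hodge module, unique up to tensoring with a
one-dimensional Hodge structure \cite[\S2]{DV1}.

Let $\bb M$ be the free $\bb Z[v^{\pm1}]$-module on symbols $I_\gamma$, and let
$\bb L$ be their span over $\bb Z[v^{-1}]$.
A complex $\mc F$ with $K$-equivariant cohomology has the class
\[
[\mc F]=\sum_{i,k,\gamma}(-1)^iv^k\,
[\gr^W_k\mc H^i\mc F:\mc I_\gamma]\,I_\gamma\in\bb M .
\]
Give $\tau$ the weight $\dim O$ and put $S_\gamma=v^{-\dim O}[j_!\tau]$.
The $S_\gamma$ form a second basis of $\bb L$, and
\begin{equation}
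\label{SI}
S_\gamma\equiv I_\gamma\pmod{v^{-1}\bb L}.
\end{equation}
Stratifying $\mc B$ by $K$-orbits shows that the coefficient of $S_\gamma$ in
$[\mc F]$ is
\begin{equation}
\label{stalk}
\sum_{i,k}(-1)^iv^k\,[\gr^W_k\mc H^ij^*\mc F:\tau].
\end{equation}

For $y\in W$ let $\Sigma_y=G\cdot(x_0,yx_0)\subset\mc B\times\mc B$, with
projections $p_1$ and $p_2$.
On $\Sigma_y$, the twists of $p_2^*\mc D_\mu$ and $p_1^*\mc D_{y\mu}$ differ by a
$G$-equivariant line bundle, which we use to identify them.
The intertwining functor from twist $\mu$ to twist $y\mu$ is
\[
R_y=p_{1!}\,p_2^*[\ell(y)].
\]
It induces a $\bb Z[v^{\pm1}]$-linear map $r_y$ on classes, and $r_{yz}=r_yr_z$
whenever $\ell(yz)=\ell(y)+\ell(z)$.

Let $\mu_+$ be the dominant conjugate of $\mu$.
Let $J$ be the set of simple roots orthogonal to $\mu_+$, so that the stabilizer
of $\mu_+$ is $W_J$.
The elements $y$ with $y\mu=\mu_+$ form a coset $W_Jw$, where $w$ is chosen
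shortest.
Then $\ell(uw)=\ell(u)+\ell(w)$ for $u\in W_J$, and
\begin{equation}
\label{inv}
\{\beta\in\Delta^+:w\beta<0\}
=\{\beta\in\Delta^+:\langle\mu,\beta^\vee\rangle<0\}.
\end{equation}

For $\alpha\in J$, let $\pi_\alpha:\mc B\to\mc B_\alpha$ be the corresponding
$\bb P^1$-fibration, and call its fibers $\alpha$-lines.
Up to a line bundle, the twist of $\mc D_{\mu_+}$ comes from $\mc B_\alpha$.

\begin{de}
A regular holonomic $\mc D_{\mu_+}$-module is \emph{$\alpha$-smooth} if, up to
this line bundle, it is pulled back from $\mc B_\alpha$.
Equivalently, the cohomology sheaves of its de Rham complex are constant on
$\alpha$-lines.
An irreducible module is \emph{degenerate} if it is $\alpha$-smooth for some
$\alpha\in J$.
We call $\gamma$ degenerate if $\mc I_\gamma$ is.
\end{de}

\begin{fact}[\cite{BB81}, \cite{BB83}, \cite{Ka}, \cite{Mi}]
\label{BB}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}]
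The functor $\Gamma$ is exact on $\mc D_{\mu_+}$-modules.
It sends an irreducible module to an irreducible module or to zero, and
nonisomorphic irreducibles never have isomorphic nonzero images.
\item[{\rm(ii)}]
An irreducible regular holonomic $\mc D_{\mu_+}$-module has no nonzero global
section if and only if it is degenerate.
\item[{\rm(iii)}]
For a regular holonomic $\mc D_\mu$-module $\mc F$, we have
$R\Gamma(R_w\mc F)\simeq R\Gamma(\mc F)$.
\end{enumerate}
\end{fact}

Part (iii) is usually stated for the inverse of $R_w$, which is the
Beilinson--Bernstein intertwining functor from $\mu_+$ to $\mu$.

Put $V(\gamma)=\Gamma(\mc B,\mc I_\gamma)$, for the twist $\mu_+$.
As $\gamma$ runs over the nondegenerate pairs, $V(\gamma)$ runs over the
irreducible $(\mf g,K)$-modules with infinitesimal character $\mu$.
This is the geometric form of the Langlands classification \cite{HMSW}.

The operator
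\[
\Xi=\sum_{u\in W_J}v^{-2\ell(u)}r_u
\]
will be used to discard the degenerate classes.

\begin{lem}
\label{xi}
If $\gamma$ is degenerate, then $\Xi I_\gamma=0$.
Otherwise $\Xi I_\gamma\in I_\gamma+v^{-1}\bb L$.
\end{lem}

\begin{proof}
Let $\alpha\in J$, and write $r_\alpha=r_{s_\alpha}$.
The fiber product $\mc B\times_{\mc B_\alpha}\mc B$ is the union of
$\Sigma_{s_\alpha}$ and the diagonal.
This gives a distinguished triangle
\[
R_{s_\alpha}\mc F\to\pi_\alpha^*\pi_{\alpha*}\mc F[1]\to\mc F[1]\to .
\]
Hence $r_\alpha=1+b_\alpha$, where $b_\alpha$ is induced by
$\pi_\alpha^*\pi_{\alpha*}[1]$.

If $\mc I_\gamma$ is $\alpha$-smooth, then $b_\alpha I_\gamma=-(1+v^2)I_\gamma$,
so $v^{-2}r_\alpha I_\gamma=-I_\gamma$.
Since $1+v^{-2}r_\alpha$ is a right factor of $\Xi$, the first assertion
follows.

If $\mc I_\gamma$ is not $\alpha$-smooth, then
$\mc H^{\pm1}\pi_{\alpha*}\mc I_\gamma=0$.
Otherwise adjunction would give a nonzero map between $\mc I_\gamma$ and an
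$\alpha$-smooth module.
So $\pi_\alpha^*\pi_{\alpha*}\mc I_\gamma[1]$ is a pure module, of weight one more
than $\mc I_\gamma$.
Thus $b_\alpha I_\gamma\in v\bb L$ and $v^{-2}r_\alpha I_\gamma\in v^{-1}\bb L$.

The two cases show that every $v^{-2}r_\alpha$ with $\alpha\in J$ preserves
$\bb L$.
If $\gamma$ is nondegenerate and $u\in W_J$ is not the identity, a reduced
expression for $u$ therefore gives $v^{-2\ell(u)}r_uI_\gamma\in v^{-1}\bb L$.
\end{proof}

\section{Purity of the Cohomological Induction}
\label{sec:pure}

Lift $\mc Z$ to a pure Hodge module.
The functor $\Av$ sends pure modules to pure complexes and raises weights by
$s$, because $Y$ is smooth and projective.
Let $n$ be the weight of $\mc M$, so that $\mc Z$ and $\mc N$ have weight $n-s$.

\begin{lem}
\label{clean}
Suppose that $M(Z)$ is irreducible.
Then $R_w\mc N$ is concentrated in degree zero, and there is an exact sequence of
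$(\ovl Q\cap K)$-equivariant modules
\[
0\to\mc K\to R_w\mc N\to\mc I\to0
\]
in which $\mc I$ is pure of weight $n-s+\ell(w)$ and all composition factors of
$\mc K$ are degenerate.
\end{lem}

\begin{proof}
By \eqref{inv}, $w\Delta^+(\mf l)\subset\Delta^+$, so $w$ is shortest in $wW_L$.
Hence $1\times\pi:\Sigma_w\to\mc B\times X$ is an immersion.
It is affine, since it is locally trivial over $\mc B$ and the fibers of
$\Sigma_w$ are affine spaces.
Its base change to $\mc B\times\{o\}$ is an affine immersion
$j:\Omega\to\mc B$, where $\Omega$ is a $\ovl Q$-orbit.
The projection $p_2$ induces an affine space bundle $p:\Omega\to\mc B_L$ of rank
$\ell(w)$, and
\[
R_w\mc N=j_!\,(p^*\mc Z[\ell(w)]).
\]
This is a module.
Its quotient $\mc I=j_{!*}(p^*\mc Z[\ell(w)])$ is irreducible and pure of the
stated weight.

We show that $\mc I$ is nondegenerate.
Let $\alpha\in J$ and $\beta=w^{-1}\alpha$.
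Then $\ell(s_\alpha w)=\ell(w)+1$ and $\beta>0$.

Suppose first that $\beta\notin\Delta^+(\mf l)$.
Then $s_\alpha w$ is also shortest in its $W_L$-coset.
Let $x\in\Omega$, and let $x'\neq x$ lie on the $\alpha$-line through $x$.
We have $(x',p(x))\in\Sigma_{s_\alpha w}$, so the $\ovl Q$-orbit of $x'$ has
dimension $\dim\Omega+1$.
Thus $x'$ is not in the closure of $\Omega$.
The support of $\mc I$ is therefore not a union of $\alpha$-lines, and $\mc I$ is
not $\alpha$-smooth.

Suppose next that $\beta\in\Delta^+(\mf l)$.
From $s_\alpha w=ws_\beta$ and $\ell(ws_\beta)=\ell(w)+\ell(s_\beta)$ we see that
$\beta$ is simple.
The same identity shows that $\Omega$ is a union of $\alpha$-lines, which $p$
maps isomorphically onto the $\beta$-lines of $\mc B_L$.
If $\mc I$ were $\alpha$-smooth, then $\mc Z$ would be $\beta$-smooth.
But $\langle\zeta,\beta^\vee\rangle=\langle\mu_+,\alpha^\vee\rangle=0$, so
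Fact~\ref{BB}~(ii) for $L$ would give $Z=0$.

Consequently $\Gamma(\mc I)\neq0$.
By Facts~\ref{loc} and \ref{BB}~(iii), $\Gamma(R_w\mc N)\simeq M(Z)$, which is
irreducible.
Exactness of $\Gamma$ forces $\Gamma(\mc K)=0$, and Fact~\ref{BB}~(ii) completes
the proof.
\end{proof}

\begin{thm}
\label{pure}
Suppose that $M(Z)$ is irreducible.
Then $\mc L_j(Z)=0$ for $j\neq s$, and $\mc L_s(Z)$ is semisimple.
Let $m(\gamma)$ be the multiplicity of $V(\gamma)$ in $\mc L_s(Z)$, with
$m(\gamma)=0$ for degenerate $\gamma$.
Then
\[
[R_w\mc M]\equiv v^{n+\ell(w)}\sum_\gamma m(\gamma)I_\gamma
\]
modulo the $\bb Z[v^{\pm1}]$-span of the degenerate $I_\gamma$.
\end{thm}

\begin{proof}
The correspondence $\Sigma_w$ is $G$-stable, so base change gives
$R_w\mc M\simeq\Av R_w\mc N$.
Lemma~\ref{clean} then yields a triangle
\[
\Av\mc K\to R_w\mc M\to\Av\mc I\to .
\]
Since $\Av$ commutes with $\pi_\alpha^*$, every composition factor of the
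cohomology of $\Av\mc K$ is degenerate.
By Facts~\ref{loc} and \ref{BB},
\[
\Gamma(\mc H^i\Av\mc I)\simeq\Gamma(\mc H^iR_w\mc M)
\simeq H^i(\mc B,\mc M)\simeq\mc L_{s-i}(Z).
\]
These spaces vanish for $i<0$.
By the hard Lefschetz theorem, $\mc H^i\Av\mc I$ and $\mc H^{-i}\Av\mc I$ have
isomorphic underlying $\mc D$-modules.
So the spaces vanish for $i>0$ as well.

It follows that nondegenerate factors occur only in $\mc H^0\Av\mc I$.
This module is pure of weight $n+\ell(w)$, hence semisimple, and its space of
global sections is $\mc L_s(Z)$.
All the assertions follow.
\end{proof}

\section{Multiplicity Formula}
\label{sec:mult}

Purity lets us pass from the irreducible classes $I_\gamma$ to the standard
classes $S_\gamma$ without knowing the transition matrix.

\begin{thm}
\label{general}
Suppose that $M(Z)$ is irreducible, as is the case when $Z$ is weakly unipotent
and weakly fair.
Then
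\begin{equation}
\label{eq:general}
v^{\ell(w)-n}\sum_{y\mu=\mu_+}v^{-2\ell(y)}[R_y\mc M]
\ \in\ \sum_\gamma m(\gamma)S_\gamma+v^{-1}\bb L .
\end{equation}
\end{thm}

\begin{proof}
The left side equals $v^{-n-\ell(w)}\,\Xi[R_w\mc M]$.
By Theorem~\ref{pure} and the first part of Lemma~\ref{xi}, this is
$\sum_\gamma m(\gamma)\Xi I_\gamma$.
Now apply the second part of Lemma~\ref{xi} and \eqref{SI}.
\end{proof}

We now take $Z=\bb C_\lambda$, with $n=\dim\pi^{-1}(Y)$.
Let $y\mu=\mu_+$.
Since $\mu=\lambda+\rho$ is strictly positive on $\Delta^+(\mf l)$, we have
$y\Delta^+(\mf l)\subset\Delta^+$.
So for $x\in\mc B$, the map $\pi$ sends $\{b:(x,b)\in\Sigma_y\}$ isomorphically
onto a Bruhat cell
\[
C_y(x)\subset X,\qquad\dim C_y(x)=\ell(y).
\]
Let $\gamma=(O,\tau)$ and $x\in O$.
On $\Sigma_y\cap(O\times\pi^{-1}(Y))$, the twists of the two factors of
\[
\mc E=p_1^*\tau^{-1}\otimes p_2^*\mc C_\lambda
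\]
cancel.
Thus $\mc E$ is an ordinary $K$-equivariant unitary local system of rank one,
which we place in degree zero and weight zero.
The fiber of this variety over $x$ is $Y\cap C_y(x)$, and the stabilizer $K_x$
acts on its cohomology.
Define
\[
E_y(\gamma;v)=\sum_{a,k}(-1)^av^k
\dim\bigl(\gr^W_kH^a_c(Y\cap C_y(x),\mc E)\bigr)^{K_x}.
\]

\begin{thm}
\label{main}
Suppose that $\lambda$ is weakly fair, or more generally that
$M(\bb C_\lambda)$ is irreducible.
For $\gamma=(O,\tau)$ put
\begin{align*}
F_\gamma(v)&=\sum_{y(\lambda+\rho)=\mu_+}
(-v^2)^{\ell(w)-\ell(y)}E_y(\gamma;v),\\
N(\gamma)&=\ell(w)+\codim O-\dim(\mf u\cap\mf p).
\end{align*}
Then $F_\gamma$ has degree at most $N(\gamma)$, and
\[
\Aq\simeq\bigoplus_\gamma V(\gamma)^{\oplus m(\gamma)},\qquad
m(\gamma)=\lim_{v\to\infty}(-v)^{-N(\gamma)}F_\gamma(v).
\]
The limit is zero for degenerate $\gamma$.
\end{thm}

\begin{proof}
By base change, the stalk of $\tau^{-1}\otimes j^*R_y\mc M$ at $x$ is
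\[
R\Gamma_c(Y\cap C_y(x),\mc E)[n+\ell(y)].
\]
A $K_x$-invariant class of degree $a$ and weight $k$ contributes a copy of $\tau$
to $j^*R_y\mc M$, in perverse degree $a-n-\ell(y)+\dim O$ and weight $k+\dim O$.
By \eqref{stalk}, the coefficient of $S_\gamma$ in $[R_y\mc M]$ is therefore
\[
(-1)^{n+\ell(y)+\dim O}\,v^{\dim O}E_y(\gamma;v).
\]
Hence the coefficient of $S_\gamma$ on the left side of \eqref{eq:general} is
$(-v)^{\dim O-n-\ell(w)}F_\gamma(v)$.
Since $n=\dim\mc B-\dim(\mf u\cap\mf p)$, the exponent is $-N(\gamma)$.
The theorem follows from Theorems~\ref{pure} and \ref{general}.
\end{proof}

\begin{rem}
\label{linear}
Suppose that $\lambda$ is linear.
All twists then come from $G$-equivariant line bundles, and $\tau$ may be viewed
as a character of the component group of $K_x$.
So $E_y(\gamma;v)$ is the weight polynomial of the $\tau$-isotypic part of
$H^*_c(Y\cap C_y(x))$.
With $q=v^2$, the operators $T_y=(-1)^{\ell(y)}r_y$ give the Lusztig--Vogan
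action of the Hecke algebra (\cite{LV}, \cite{DV1}).
In the basis of \cite{LV}, $E_y(\gamma;v)$ is the coefficient of $\gamma$ in
\[
T_y\sum_{O'\subset\pi^{-1}(Y)}(O',\mathrm{triv}).
\]
It is found by applying the formulas of \cite[Lemma~3.5]{LV} for the simple
reflections, along a reduced word for $y$.
\end{rem}

For limits of discrete series the formula reduces to a count of roots.
Assume that $\operatorname{rank}K=\operatorname{rank}G$, that $O$ is closed, and
that $x\in O$.
Choose a maximal torus of $K_x$.
Let $x_y$ be its unique fixed point in $C_y(x)$, and let $\ell_{\mf p}(y)$ be the
number of noncompact roots among its weights on the tangent space of $C_y(x)$ at
$x_y$.

\begin{cor}
In this situation, let $\lambda$ be weakly fair and let $\gamma$ be the pair
supported on $O$.
Then $m(\gamma)=\sum(-1)^{\ell(y)-\ell(w)}$, the sum being over the $y\in W_Jw$
such that $x_y\in Y$ and
$2\ell_{\mf p}(y)=\ell(w)-\frac12\dim(\mf l\cap\mf p)$.
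\end{cor}

\begin{proof}
The group $K_x$ is a Borel subgroup of $K$.
So $Y\cap C_y(x)$ is a union of Schubert cells of $Y$, each containing a fixed
point of the torus.
It is thus empty if $x_y\notin Y$, and otherwise it is an affine space of
dimension $\ell(y)-\ell_{\mf p}(y)$.
Since $N(\gamma)=\ell(w)+\frac12\dim(\mf l\cap\mf p)$, Theorem~\ref{main} gives
the result.
\end{proof}

\begin{ex}
\label{sp4}
We recover a familiar reducible module.
Let $G_0=Sp(4,\bb R)$, $X=\bb P^3$ and $Y=\bb P(U)$, where $U$ is a $K$-stable
Lagrangian plane.
Take $\lambda=-\rho(\mf u)$.
If $\alpha$ and $\beta$ are the short and long simple roots, then $w=s_\alpha$,
$J=\{\beta\}$ and $N(\gamma)=\codim O-1$.
For an isotropic flag $x=(P_1\subset P_2)$, the two cells are
$\bb P(P_2)\setminus\bb P(P_1)$ and $\bb P(P_1^\perp)\setminus\bb P(P_2)$.
They meet $Y$ in affine spaces or not at all, so only trivial $\tau$ contribute.
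We find
\[
F_\gamma=
\begin{cases}
v^2&\text{if }P_2=U\quad(\codim O=3),\\
1&\text{if }\dim(P_2\cap U)=1,\ P_1\not\subset U\quad(\codim O\geq1),\\
-1&\text{if }P_2\cap U=P_1\quad(\codim O\geq2),\\
-v^{-2}&\text{if }P_2\cap U=0.
\end{cases}
\]
Hence $\Aq$ has two constituents.
One is the limit of discrete series attached to the first case.
The other is attached to the orbit of codimension one in the second case.
\end{ex}

\section{Intertwining Numbers}
\label{sec:hom}

Let $\mf q$ and $\mf q'$ be $\theta$-stable parabolic subalgebras of $\mf g$, and
let $\lambda$ and $\lambda'$ be linear and weakly fair for them.
Objects attached to $(\mf q',\lambda')$ carry a prime, and both Weyl groups are
identified with the abstract one.
We assume that $\mu_+=\mu'_+$, since otherwise there are no nonzero intertwining
operators.

Choose $\theta$-stable Borel subalgebras $\mf b\subset\ovl{\mf q}$ and
$\mf b'\subset\ovl{\mf q'}$.
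After conjugating $\mf q'$ we may assume that $\mf b\cap\mf k=\mf b'\cap\mf k$.
This Borel subalgebra of $\mf k$, together with a Cartan subalgebra of it,
determines the Weyl group $W_K$ and its length function $\ell_K$.
For $k\in W_K$, define $z(k)\in W$ by $(\mf b,k\mf b')\in\Sigma_{z(k)}$.

In the Hecke algebra of $W$, where $(T_{s_\alpha}+1)(T_{s_\alpha}-q)=0$, put
$\mathbf 1_L=\sum_{u\in W_L}T_u$.
Define $a_z\in\bb Z[q^{\pm1}]$ by
\[
\sum_{z\in W}a_zT_z
=\sum_{u\in W_J}(-q)^{-\ell(u)}\,
\mathbf 1_L\,T_{w^{-1}}T_{uw'}\,\mathbf 1_{L'}.
\]
Write $N_H$ for the number of positive roots of a reductive group $H$, and set
\begin{align*}
B(q)&=\sum_{k\in W_K}q^{\ell_K(k)}a_{z(k)},\\
2D&=\ell(w)+\ell(w')+N_L+N_{L'}+N_{L\cap K}+N_{L'\cap K}.
\end{align*}

\begin{thm}
\label{mackey}
The Laurent polynomial $B$ has degree at most $D$, and
\[
\dim\Hom_{\mf g,K}(\Aq,\Aqq)=\lim_{q\to\infty}q^{-D}B(q).
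\]
\end{thm}

\begin{proof}
We remove the twists as in Remark~\ref{linear}.
Define a $\bb Z[v^{\pm1}]$-bilinear form on $\bb M$ by letting
$\langle[\mc F],[\mc G]\rangle$ be the weight polynomial of the hypercohomology
of the constructible complex $\mc F\otimes\mc G$.
The projection formula on $\Sigma_y$ shows that $T_{y^{-1}}$ is adjoint to $T_y$.

We claim that
\begin{equation}
\label{orth}
\langle S_\gamma,S_{\gamma'}\rangle
\in\delta_{\gamma\gamma'}+v^{-1}\bb Z[v^{-1}].
\end{equation}
The pairing is zero if $O\neq O'$.
If $O=O'$, it is $v^{-2\dim O}$ times the weight polynomial of
$H^*_c(O,\tau\otimes\tau')$.
The weights of $H^a_c$ are at most $a$, so only the top degree contributes to
the constant term.
That group is nonzero exactly when $\tau\otimes\tau'$ is a trivial local system.
Now $K$ is connected, and the component group of $K_x$ is an elementary abelian
$2$-group.
So this happens exactly when $\tau=\tau'$, and \eqref{orth} is proved.

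Let $e$ be the class of the unshifted constant sheaf on $\pi^{-1}(Y)$.
The left side of \eqref{eq:general} is $f=(-v)^{-n-\ell(w)}\Xi T_we$, where
$\Xi=\sum_{u\in W_J}(-q)^{-\ell(u)}T_u$.
By Theorem~\ref{general}, \eqref{orth} and semisimplicity,
\begin{equation}
\label{norm}
\langle f,f'\rangle\in\dim\Hom_{\mf g,K}(\Aq,\Aqq)+v^{-1}\bb Z[v^{-1}].
\end{equation}

It remains to compute the left side.
The operator $\Xi$ is self-adjoint.
Since $T_u\Xi=(-1)^{\ell(u)}\Xi$ for $u\in W_J$, we have
$\Xi^2=P_J(q^{-1})\Xi$, where $P_J$ is the Poincar\'e polynomial of $W_J$.
Write $P_H$ for the Poincar\'e polynomial of the Weyl group of $H$; it is monic
of degree $N_H$.

Let $e_0$ and $e_0'$ be the classes of the constant sheaves on $K\cdot\mf b$ and
$K\cdot\mf b'$.
The element $\mathbf 1_L$ acts as $\pi^*\pi_*$, and the fibers of
$K\cdot\mf b\to Y$ are flag varieties of $L\cap K$.
Hence $\mathbf 1_Le_0=P_{L\cap K}(q)\,e$, and likewise for $e_0'$.
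The Bruhat decomposition of $K$ gives
\[
\langle e_0,T_ze_0'\rangle=P_K(q)\sum_{z(k)=z}q^{\ell_K(k)}.
\]
Putting these identities together, we obtain
\[
\langle f,f'\rangle=(-v)^{-n-n'-\ell(w)-\ell(w')}
\frac{P_J(q^{-1})P_K(q)}{P_{L\cap K}(q)P_{L'\cap K}(q)}\,B(q).
\]
We have $n=N_K-N_{L\cap K}+N_L$, and similarly for $n'$.
So the factor in front of $B(q)$ is $(-v)^{-2D}(1+O(v^{-1}))$.
Comparison with \eqref{norm} proves the theorem.
The sign is immaterial, because the limit is zero when $2D$ is odd.
\end{proof}

Denote the limit by $h(\mf q,\lambda;\mf q',\lambda')$.
Since it equals $\sum_\gamma m(\gamma)m'(\gamma)$, we get the following criteria.

\begin{cor}
The module $\Aq$ is zero if and only if $h(\mf q,\lambda;\mf q,\lambda)=0$, and
it is irreducible if and only if $h(\mf q,\lambda;\mf q,\lambda)=1$.
It is isomorphic to $\Aqq$ if and only if
\[
h(\mf q,\lambda;\mf q,\lambda)=h(\mf q,\lambda;\mf q',\lambda')
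=h(\mf q',\lambda';\mf q',\lambda').
\]
\end{cor}

\begin{ex}
\label{g2}
Let $G_0$ be split of type $G_2$.
Choose the short simple root $\alpha$ compact and the long simple root $\beta$
noncompact, and let $\Delta^+(\mf l)=\{\beta\}$.
Take $\langle\lambda+\rho(\mf u),\alpha^\vee\rangle=1/2$.
Then $w=s_\alpha$, $J=\{\beta\}$ and $D=2$, and
\[
T_{w^{-1}}\,\Xi\,T_w=q+(q-1)T_{s_\alpha}-q^{-1}T_{s_\alpha s_\beta s_\alpha}.
\]
The torus fixed points of $X$ correspond to the six short roots.
The four double cosets of $W_L$ correspond to the angles $0^\circ$, $60^\circ$,
$120^\circ$, $180^\circ$ between them, and $a_z$ takes the values $q(q+1)$, $q-1$,
$-q^{-1}$, $0$ on these cosets.
The four elements of $W_K$ realize these four angles, with lengths $0,1,1,2$.
Hence $B(q)=2q^2-1$.
So $\Aq$ is the sum of two inequivalent irreducible modules, although
$\lambda+\rho(\mf u)$ is strictly positive on $\Delta(\mf u)$.
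The same computation in Example~\ref{sp4} gives $B(q)=2q^2$ and $D=2$, as it
should.
\end{ex}

\section{Irreducibility}
\label{sec:irr}

In this section $\lambda$ need not be linear.
Let $\Lambda=T^*_YX$ be the conormal bundle of $Y$, and let
$\Phi:\Lambda\to\mf g^*\simeq\mf g$ be the moment map.
It is projective, and its image $\Ad(K)(\ovl{\mf u}\cap\mf p)$ contains a dense
$K$-orbit $K\cdot e$.
The preimage of this orbit is $K\times_{K_e}\Lambda_e$, where
$\Lambda_e=\Phi^{-1}(e)$.
So $\Lambda_e$ is a smooth closed subvariety of $Y$, of pure dimension
\[
d=\dim\mf u-\dim\Ad(K)(\mf u\cap\mf p),
\]
and $K_e$ permutes its components transitively.

\begin{thm}
\label{irred}
Suppose that $\langle\lambda+\rho(\mf u),\alpha^\vee\rangle\geq d+1$ for every
simple root $\alpha\in\Delta(\mf u)$.
\begin{enumerate}
\item[{\rm(i)}]
The module $\Aq$ is nonzero and irreducible.
\item[{\rm(ii)}]
If $(\mf q',\lambda')$ is conjugate to $(\mf q,\lambda)$ under $G$ but not under
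$K$, then $\Hom_{\mf g,K}(\Aq,\Aqq)=0$.
\end{enumerate}
\end{thm}

Let $\xi$ be the sum of the fundamental weights of the simple roots in
$\Delta(\mf u)$.
Passing to connected finite covers of $G$ and $K$, we may regard $\mc O(\xi)$ as
a very ample equivariant line bundle on $X$.
Put $F=H^0(X,\mc O(\xi))$, and write $(j)$ for the twist by $\mc O(j\xi)$.

Let $\mc P$ be the direct image of $\mc C_\lambda$ from $Y$ to $X$, and put
\[
V_j=\Gamma(X,\mc P(-j))=A_{\mf q}(\lambda-j\xi).
\]
The hypothesis says that $\lambda-j\xi$ is weakly fair for $0\leq j\leq d+1$.
In part (ii), the pair $(\mf q',\lambda')$ gives a second closed orbit
$Y'\subset X$, disjoint from $Y$, and a module $\mc P'$ with the same twist.
To treat both parts together, we also allow $\mc P'=\mc P$.

\begin{lem}
\label{descent}
For each $\varphi_0\in\Hom_{\mf g,K}(V_0,V'_0)$ there is a unique
$\varphi_1\in\Hom_{\mf g,K}(V_1,V'_1)$ such that
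$\varphi_0(fa)=f\varphi_1(a)$ for $f\in F$ and $a\in V_1$.
\end{lem}

\begin{proof}
Multiplication embeds $V_1$ in $F^*\otimes V_0$.
This embedding is induced by the exact sequence
\[
0\to\mc O(-1)\to F^*\otimes\mc O\to\mc Q\to0 .
\]
The bundle $\mc Q$ is filtered by homogeneous bundles whose fibers are
irreducible $L$-modules.
Their highest weights have the form $-\xi+\eta$, where $\eta$ is a nonzero sum of
positive roots and is dominant for $\mf l$.
By the Borel--Weil theorem on the fibers of $\pi$, the sections of $\mc P$
tensored with such a bundle have infinitesimal character $\mu-\xi+\eta$.
Moreover,
\[
|\mu-\xi+\eta|^2-|\mu-\xi|^2
=2(\nu-\xi,\eta)+2(\rho(\mf l),\eta)+|\eta|^2>0 .
\]
Hence $V_1$ is the whole eigenspace of the Casimir element in $F^*\otimes V_0$
for the eigenvalue attached to $\mu-\xi$.
The same is true of $V'_1$ in $F^*\otimes V_0'$.
So $1\otimes\varphi_0$ restricts to the required map $\varphi_1$.
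\end{proof}

Filter $\mc P$ by normal degree along $Y$, as in \cite[\S3]{Os1}.
Up to a shift this is the Hodge filtration, and the associated graded sheaf is a
$K$-equivariant line bundle $\mc G$ on $\Lambda$.
The following is a special case of the vanishing theorem for Hodge modules on
partial flag varieties.

\begin{fact}[{\cite[\S1.4]{DM}}]
\label{vanish}
If $\lambda-j\xi$ is weakly fair, then every term of the filtration of
$\mc P(-j)$ has zero cohomology in positive degrees.
\end{fact}

For $0\leq j\leq d+1$, it follows that
\[
\gr V_j=H^0(\Lambda,\mc G(-j)),\qquad H^i(\Lambda,\mc G(-j))=0\quad(i>0).
\]
The first space is finitely generated over $S(\mf g)$, so the filtration of $V_j$
is good.
It is also torsion-free over $\Phi(\Lambda)$.
Since $\mf g$ is affine, $R^i\Phi_*\mc G(-j)=0$ for $i>0$.
Over $K\cdot e$ the map $\Phi$ is a homogeneous fibration.
So the fiber of $\gr V_j$ at $e$ is $H^0(\Lambda_e,\mc G(-j))$, and
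\begin{equation}
\label{fiber}
H^i(\Lambda_e,\mc G(-j))=0\qquad(i>0,\ 0\leq j\leq d+1).
\end{equation}

\begin{lem}
\label{present}
Put $H_j=H^0(\Lambda_e,\mc G(-j))$.
The multiplication $F\otimes H_1\to H_0$ is surjective.
If $R$ is its kernel, then the sequence
\[
R\otimes\mc O(-1)\to H_1\otimes\mc O\to\mc G(-1)|_{\Lambda_e}\to0
\]
is exact on the projective space $\bb P(F^*)\supset X$.
\end{lem}

\begin{proof}
Put $\mc S=\mc G(-1)|_{\Lambda_e}$.
We have $H^i(\mc S(-i))=0$ for $1\leq i\leq d$ by \eqref{fiber}, and for $i>d$ by
dimension.
So $\mc S$ is $0$-regular in the sense of Castelnuovo and Mumford.
By \cite[Lecture~14]{Mu}, it is globally generated and $F\otimes H_1\to H_0$ is
surjective.

Let $\mc R$ be the kernel of $H_1\otimes\mc O\to\mc S$.
Then $H^1(\mc R)=0$.
For $i\geq2$, the group $H^i(\mc R(1-i))$ lies between $H^{i-1}(\mc S(1-i))=0$ and
$H_1\otimes H^i(\mc O(1-i))=0$ in the long exact sequence.
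Thus $\mc R$ is $1$-regular, and $\mc R(1)$ is generated by $H^0(\mc R(1))=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
By Lemma~\ref{present}, $\mc G(-1)|_{\Lambda_e}$ is globally generated, and hence
so is $\mc G|_{\Lambda_e}$.
Therefore $H_0\neq0$ and $V_0\neq0$.

Let $\varphi_0:V_0\to V'_0$ be a nonzero homomorphism, and assume for the moment
that $\Phi(\Lambda)=\Phi(\Lambda')$.
Take $\varphi_1$ as in Lemma~\ref{descent}.
The filtrations are good, so there is a least integer $t$ such that both maps
raise filtration degrees by at most $t$.
Call $t$ the order of $\varphi_0$.
The symbols $\sigma_j:\gr V_j\to\gr V'_j$ of degree $t$, for $j=0,1$, are
$S(\mf g)$-linear, $K$-equivariant, and not both zero.
They satisfy $\sigma_0(fa)=f\sigma_1(a)$.

By equivariance and torsion-freeness, the $\sigma_j$ are determined by the maps
$\sigma_j(e):H_j\to H'_j$ on the fibers at $e$.
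Since $F\otimes H_1\to H_0$ is surjective, $\sigma_1(e)$ determines
$\sigma_0(e)$.
Now $1\otimes\sigma_1(e)$ maps $R$ into the kernel of $F\otimes H'_1\to H'_0$.
By Lemma~\ref{present}, $\sigma_1(e)$ is therefore induced by a
$K_e$-equivariant homomorphism of sheaves
\[
\psi:\mc G(-1)|_{\Lambda_e}\to\mc G'(-1)|_{\Lambda'_e},
\]
and $\psi\neq0$.

To prove (i), take $\mc P'=\mc P$.
An endomorphism of a line bundle on the smooth projective variety $\Lambda_e$ is a
locally constant function.
Since $K_e$ is transitive on the components, $\psi$ is a constant $c\neq0$.
Hence $\sigma_0$ and $\sigma_1$ are multiplication by $c$.
In particular, every nonzero endomorphism of $V_0$ has order $0$.
But $\varphi_0-c$ and $\varphi_1-c$ lower the filtrations, so $\varphi_0=c$.
The module $V_0$ is semisimple by Lemma~\ref{verma} and Theorem~\ref{pure}.
It is thus irreducible.

To prove (ii), note that a nonzero $\varphi_0$ is injective by (i).
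By torsion-freeness, every nonzero submodule of $V'_0$ has associated variety
$\Phi(\Lambda')$.
So $\Phi(\Lambda)=\Phi(\Lambda')$, and we obtain a nonzero $\psi$ as above.
This is impossible, because $\Lambda_e\subset Y$ and $\Lambda'_e\subset Y'$ are
disjoint.
\end{proof}

\begin{rem}
In Example~\ref{g2}, $\mf p\simeq S^3\bb C^2\boxtimes\bb C^2$.
The subspace $\mf u\cap\mf p$ consists of the binary cubics with a prescribed
root, tensored with a fixed vector.
Its $K$-saturation is the cone of decomposable tensors, of dimension
$5=\dim\mf u$.
So $d=0$, and the bound $1$ in Theorem~\ref{irred} cannot be replaced by $1/2$.
We do not know the optimal bound when $d>0$.
\end{rem}

\end{document}
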